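\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{notation}[definition]{Notation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\w}{{\textstyle\bigwedge}}

\begin{document}

\numberwithin{equation}{section}

\title{Syzygies of Projected Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

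\begin{abstract}
We show that a general canonical curve of genus $g\geq 3p+7$ still has property $N_p$ after projection from a general point. For any smooth curve of positive genus with property $N_q$, we determine the Green--Lazarsfeld index of the projection from every point of rank at most $\frac{q+3}{2}$.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the minimal free resolution of the projection $C_z\subset\PP^{r-1}$ of a linearly normal complex curve $C\subset\PP^r$ from a point $z\notin C$. We say that $C_z$ has \emph{property $N_p$} if it is isomorphic to $C$, is $j$-normal for all $j\geq 2$, and the first $p$ steps of the resolution of its ideal are linear. Thus $N_1$ says that the ideal is generated by quadrics, and $N_2$ adds that their relations are generated by linear ones. The largest such $p$ is the \emph{(Green--Lazarsfeld) index} of $C_z$. The \emph{rank} of $z$ is the least degree of an effective divisor on $C$ whose span contains $z$.

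How much of property $N_q$ of $C$ survives the projection? Alzati and Russo \cite{AR} showed that $N_2$ implies $N_0$ for every isomorphic projection from a point. The section ring of $C$, viewed as a module over the smaller polynomial ring, loses at most one linear step (see \cite{KP} and \cite{AK}). The ideal of $C_z$ is harder to control, because it depends on the position of $z$. For a rational normal curve Park \cite{Pa} proved that the index of $C_z$ is the rank of $z$ minus three. Curves of large degree are studied in \cite{LP}, and elliptic normal curves in \cite{HP}.

By Voisin's theorem (see \cite{V1} and \cite{V2}), a general canonical curve of genus $g$ has property $N_q$ for $2q\leq g-3$. Li \cite{Li} took up the corresponding question for its general projection. His work and the recent preprint \cite{Q} address generation by quadrics, that is, the case $p=1$. We know of no earlier result for $p\geq 2$, and we prove one for all $p$.

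\begin{thmA}
Let $C\subset\PP^{g-1}$ be a general canonical curve of genus $g\geq 3p+7$ and let $z\in\PP^{g-1}$ be a general point. Then $C_z$ has property $N_p$.
\end{thmA}

The Hilbert function forces $g\geq 2p+6$, so the bound has the right order of growth. We do not decide the range $2p+6\leq g\leq 3p+6$. Our second result needs no assumption on the degree or the moduli of the curve.

\begin{thmB}
Let $C\subset\PP^r$ be a smooth linearly normal curve of positive genus with property $N_q$.
\begin{enumerate}[i\upshape{)}]
\item If $z\notin C$ has rank $t$ and $2t\leq q+3$, then the index of $C_z$ equals $t-3$.
\item If $c\geq1$ and $q\geq 2p+3c$, then the projection of $C$ from a general $\PP^{c-1}$ has property $N_p$.
\end{enumerate}
\end{thmB}

For $c=1$ the bound $2p+3$ in part ii) is optimal up to one.

Section \ref{sec2} reduces Theorem A to the surjectivity of a map which evaluates the linear syzygies of $C$ at $z$. In Section \ref{sec3} we specialize $C$ to a hyperplane section of the tangent developable of the rational normal curve, as in \cite{AFPRW}, and $z$ to a point on a chord of the cuspidal edge. We write down syzygies which depend on an integer $u$. Up to nonzero factors their values at $z$ are polynomial in $u$, and the leading coefficients span the target. Theorem B is proved by comparing $C_z$ with the projection of a finite subscheme. In Section \ref{sec4} we show that the special projection used for Theorem A acquires extra syzygies in genus $3p+6$, although its center has large rank.

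\section{Projections, Koszul Cycles and Cuspidal Curves}\label{sec2}

We collect the facts on Koszul cohomology that will be needed; the general reference is \cite{Gr}. For a graded $\Sym V$-module $M$ we write $K_{i,j}(M,V)$ for the homology of
$$
\w^{i+1}V\otimes M_{j-1}\xrightarrow{\ \partial\ }\w^{i}V\otimes M_{j}\xrightarrow{\ \partial\ }\w^{i-1}V\otimes M_{j+1}.
$$
Let $L$ be a very ample line bundle on an integral projective curve $C$, and put
$$
H=H^0(C,L),\qquad R=\bigoplus_{j\geq 0}H^0(C,L^j).
$$
Points of the ambient space are represented by nonzero elements of $H^*$. A linear space $\Lambda$ disjoint from $C$ corresponds to the basepoint free subspace $V\subset H$ of linear forms vanishing on it. We set
$$
R^V=\CC\oplus V\oplus R_2\oplus R_3\oplus\cdots\subset R.
$$

\begin{definition}
The projection $C_\Lambda$ has \emph{property $N_p$} if $K_{i,j}(R^V,V)=0$ for $0\leq i\leq p$ and $j\geq 2$. If $N_0$ fails, its index is defined to be $-1$.
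\end{definition}

Property $N_0$ says that $\Sym V\to R^V$ is surjective, so that $R^V$ is the coordinate ring of $C_\Lambda\cong C$. Hence the definition agrees with the one in the introduction. For $V=H$ it is the usual property $N_p$ of $L$.

\begin{remark}\label{open}
For $j\geq 3$ we have $K_{i,j}(R^V,V)=K_{i,j}(R,V)$. By Castelnuovo--Mumford regularity this group is zero as soon as $H^1(C,L^{j-2})=0$. So $N_p$ amounts to the exactness of finitely many complexes. It is therefore an open condition in flat families of triples $(C,L,V)$ in which $\dim V$ and all $h^0(C,L^j)$ are constant.
\end{remark}

The next lemma is well known (compare \cite{KP} and \cite{AK}).

\begin{lemma}\label{descent}
Let $V\subset H$ have codimension $c$ and let $M$ be a graded $\Sym H$-module which is finitely generated over $\Sym V$. If $K_{i,j}(M,H)=0$ for $i\leq p+c$ and $j\geq 2$, then $K_{i,j}(M,V)=0$ for $i\leq p$ and $j\geq 2$.
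\end{lemma}

\begin{proof}
We may assume that $c=1$. Write $V=\ker z$ and choose $y\in H$ with $z(y)=1$. The Koszul complex for $H$ is the mapping cone of multiplication by $y$ on the Koszul complex for $V$. This gives exact sequences
\begin{equation}\label{cone}
K_{i+1,j}(M,H)\xrightarrow{\ \iota_z\ }K_{i,j}(M,V)\xrightarrow{\ y\ }K_{i,j+1}(M,V),
\end{equation}
where $\iota_z$ denotes contraction with $z$. For $i\leq p$ and $j\geq 2$ the second map is injective, and $K_{i,j}(M,V)=0$ for $j\gg0$.
\end{proof}

Now let $z\notin C$ be a point and $V=\ker z$. Denote by $I_2\subset\Sym^2H$ the space of quadrics containing $C$. A \emph{cycle} of $C$ is an element of
$$
Z_{m+1}=\{\gamma\in\w^{m+1}H\otimes H\ |\ \partial\gamma\in\w^mH\otimes I_2\},
$$
where $\partial$ is the Koszul differential of $\Sym H$. Evaluating the quadrics in $\partial\gamma$ at $z$ defines a map
$$
\Psi_m:Z_{m+1}\longrightarrow\w^mV,\qquad \Psi_m(\gamma)=(\partial\gamma)(z)=(\iota_z\otimes z)(\gamma).
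$$
It vanishes on boundaries and hence factors through $K_{m+1,1}(R,H)$.

\begin{lemma}\label{criterion}
\begin{enumerate}[i\upshape{)}]
\item If $C$ has property $N_{p+1}$ and $\Psi_1,\dots,\Psi_{p+1}$ are surjective, then $C_z$ has property $N_p$.
\item If $C$ has property $N_{p+2}$ and $C_z$ has property $N_p$, then $\Psi_{p+1}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
From $0\to R^V\to R\xrightarrow{z}\CC(-1)\to0$ we obtain exact sequences
$$
K_{i+1,1}(R,V)\xrightarrow{\ 1\otimes z\ }\w^{i+1}V\longrightarrow K_{i,2}(R^V,V)\longrightarrow K_{i,2}(R,V).
$$
The map $\Psi_{i+1}$ is the composition of $\iota_z:K_{i+2,1}(R,H)\to K_{i+1,1}(R,V)$ with $1\otimes z$.

In case i), Lemma \ref{descent} gives $K_{i,j}(R,V)=0$ for $i\leq p$ and $j\geq2$, and the claim follows. In case ii), the same lemma gives $K_{p+1,2}(R,V)=0$. So for $i=p$ the map $\iota_z$ is surjective by \eqref{cone}, while $1\otimes z$ is surjective because $K_{p,2}(R^V,V)=0$.
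\end{proof}

Next we describe the degenerate curves. Let $P_d\subset\CC[x]$ be the space of polynomials of degree at most $d$, and regard $P_g$ as the space of linear forms on $\PP^g$. The \emph{tangent developable} $T\subset\PP^g$ of the rational normal curve is the closure of the set of points
$$
f\longmapsto\lambda f(\tau)+\mu f'(\tau),\qquad \tau\in\CC^*,\ (\lambda:\mu)\in\PP^1.
$$

\begin{theorem}\label{AFPRW}
The surface $T$ is arithmetically Cohen--Macaulay. Its section $C_0$ by a general hyperplane $\{h=0\}$ is a canonically embedded rational curve with $g$ ordinary cusps, and $C_0$ has property $N_q$ for $2q\leq g-3$.
\end{theorem}

\begin{proof}
See \cite{AFPRW}, and \cite{EL} for an exposition.
\end{proof}

\begin{notation}\label{special}
Let $a(f)$ and $b(f)$ be the coefficients of $x^0$ and $x^g$ in $f\in P_g$. These are two points of the rational normal curve. We fix a general $h\in P_g$ and put
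$$
z_0=b(h)\,a-a(h)\,b.
$$
This is the point in which the chord $\overline{ab}$ meets the span of $C_0$. For the pair $(C_0,z_0)$ we have $H=P_g/\CC h$, and the quotient map identifies
$$
P'=\ker a\cap\ker b=\langle x,\dots,x^{g-1}\rangle
$$
with $V$.
\end{notation}

For $Q\in\Sym^2P_g$ we define $Q(a,b)$ by linear extension of
$$
(f_1\cdot f_2)(a,b)=a(f_1)b(f_2)+b(f_1)a(f_2).
$$
If $Q$ vanishes on $T$, then $Q(z_0)=-a(h)b(h)\,Q(a,b)$. Consequently, if $\gamma\in\w^{m+1}P_g\otimes P_g$ is a cycle of $T$ and $\bar\gamma$ is its restriction to $C_0$, then
\begin{equation}\label{chord}
\Psi_m(\bar\gamma)\equiv-a(h)b(h)\cdot(\partial\gamma)(a,b)\pmod h.
\end{equation}

For Theorem B we will use two further known results.

\begin{theorem}[\cite{CKK}]\label{inner}
Let $C$ be a smooth curve of positive genus. If $L$ has property $N_q$ with $q\geq1$, then for every $y\in C$ the bundle $L(-y)$ is very ample and has property $N_{q-1}$.
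\end{theorem}

In \cite{CKK} the point $y$ is required to lie on no trisecant line. Here this is automatic, since $C$ is cut out by quadrics.

\begin{theorem}[\cite{GL}]\label{points}
Let $0\leq p\leq n$. Any $2n+1-p$ points in linearly general position in $\PP^n$ impose independent conditions on quadrics, and their coordinate ring $A$ satisfies $K_{i,j}(A,A_1)=0$ for $i\leq p$ and $j\geq2$.
\end{theorem}

\section{Proof of the Main Theorems}\label{sec3}

We first treat canonical curves and then turn to arbitrary curves.

\begin{theorem}\label{cusp}
If $g\geq3p+7$, then the projection of $C_0$ from $z_0$ has property $N_p$.
\end{theorem}

The cycles in the proof are of the Pl\"ucker type introduced by Koh and Stillman \cite{KS}. We recall the construction. Let $W$ be a vector space, let $\beta:\w^2W\to P_g$ be linear, and let $s,w_1,\dots,w_{m+3}\in W$. Put $\ell_i=\beta(s,w_i)$ and $\beta_{ij}=\beta(w_i,w_j)$. Then the element
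\begin{equation}\label{gamma}
\gamma=\sum_{i<j}(-1)^{i+j}\,\ell_1\wedge\dots\widehat{\ell_i}\dots\widehat{\ell_j}\dots\wedge\ell_{m+3}\otimes\beta_{ij}\ \in\ \w^{m+1}P_g\otimes P_g
\end{equation}
satisfies
\begin{equation}\label{dgamma}
\partial\gamma=\sum_{i<j<k}(-1)^{i+j+k-1}\,\ell_1\wedge\dots\widehat{\ell_i}\dots\widehat{\ell_j}\dots\widehat{\ell_k}\dots\wedge\ell_{m+3}\otimes Q_{ijk},
\end{equation}
where
$$
Q_{ijk}=\ell_i\cdot\beta_{jk}-\ell_j\cdot\beta_{ik}+\ell_k\cdot\beta_{ij}\in\Sym^2P_g
$$
is the Pfaffian of $\beta$ on $s,w_i,w_j,w_k$.

\begin{proposition}\label{family}
Let $m\geq1$ and $n=g-m-1$, and let $u$ be an integer with $0\leq u\leq n-m-3$. Let $s=\sum_{i=0}^n s_ix^i$ with $s_0s_n\neq0$. Then
$$
\Phi_u(s):=\bigwedge_{i=1}^m x^i\big((u+i+1)s-xs'\big)\ \in\ \w^mP'
$$
lies in the image of the map $\Psi_m$ of $(C_0,z_0)$.
\end{proposition}

\begin{proof}
We choose
$$
w_i=x^{u+i+1}\ \ (1\leq i\leq m),\qquad w_{m+1}=x^{u+1},\qquad w_{m+2}=x^{u+m+2},\qquad w_{m+3}=\sum_{i=0}^us_ix^i.
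$$
On the span $W$ of $s$ and the $w_i$ we define
$$
\beta(v,w)=x^{-u}(vw'-v'w).
$$
Modulo $x^{u+1}$, every element of $W$ is a scalar multiple of $w_{m+3}$. Hence $\beta(v,w)$ is a polynomial. Every $w_i$ has degree at most $u+m+2<n$. Hence
$$
\deg\ell_i\leq n+m+1=g\qquad\text{and}\qquad\deg\beta_{ij}<g,
$$
so $\beta$ takes values in $P_g$.

Composing $\beta$ with a point $f\mapsto\lambda f(\tau)+\mu f'(\tau)$ of $T$ gives a skew form
$$
(v,w)\longmapsto v(\tau)\,\delta(w)-\delta(v)\,w(\tau),
$$
where $\delta(w)$ is a fixed linear combination of $w'(\tau)$ and $w''(\tau)$. This form has rank at most two. So all Pfaffians $Q_{ijk}$ vanish on $T$, and \eqref{gamma} is a cycle of $T$.

We now compute $(\partial\gamma)(a,b)$. Among all the $\ell_i$ and $\beta_{ij}$, only $\ell_{m+2}$ has degree $g$, and
$$
b(\ell_{m+2})=(u+m+2-n)s_n\neq0.
$$
For $i\leq m$ the polynomial $w_i$ is divisible by $x^{u+2}$, so $a(\beta(v,w_i))=0$ for all $v\in W$. Thus every entry involving such a $w_i$ is killed by both $a$ and $b$. Each of the three terms of $Q_{ijk}$ has a factor involving $w_i$, and therefore $Q_{ijk}(a,b)=0$ whenever $i\leq m$. For the only remaining triple we find
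$$
Q_{m+1,m+2,m+3}(a,b)=-b(\ell_{m+2})\,a(\beta_{m+1,m+3})=(u+m+2-n)(u+1)s_0s_n\neq0.
$$
By \eqref{dgamma}, $(\partial\gamma)(a,b)$ is a nonzero multiple of $\ell_1\wedge\dots\wedge\ell_m=\Phi_u(s)$. The claim follows from \eqref{chord}.
\end{proof}

\begin{remark}
In terms of symmetric polynomials, $\Phi_u$ is a special case of Sekiguchi's differential operator \cite{Se}, with $u$ as its spectral parameter. We will use only its leading coefficient in $u$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{cusp}]
The curve $C_0$ has property $N_{p+1}$ by Theorem \ref{AFPRW}. The preceding proof exhibits a quadric which contains $T$ but not $z_0$, so $z_0\notin C_0$. By Lemma \ref{criterion} it remains to show that $\Psi_m$ is surjective for $1\leq m\leq p+1$.

Since $g\geq3m+4$, we have $n-m-3\geq m$. So Proposition \ref{family} applies to the $m+1$ values $u=0,\dots,m$. For fixed $s$, the expression $\Phi_u(s)$ is a polynomial in $u$ of degree at most $m$. By interpolation, all its coefficients lie in the image of $\Psi_m$. The coefficient of $u^m$ is
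\begin{equation}\label{leading}
xs\wedge x^2s\wedge\dots\wedge x^ms.
\end{equation}

We identify $\w^mP'$ with the space of alternating polynomials in $x_1,\dots,x_m$ which are divisible by $x_1\cdots x_m$ and have degree at most $g-1$ in each variable. Let $\Delta$ be the Vandermonde determinant. Division by $x_1\cdots x_m\Delta$ identifies this space with the symmetric polynomials of degree at most $n$ in each variable, that is, with the symmetric tensors in $P_n^{\otimes m}$. The element \eqref{leading} becomes $s(x_1)\cdots s(x_m)=s^{\otimes m}$. As $s$ runs through a dense open subset of $P_n$, these tensors span all symmetric tensors. Hence $\Psi_m$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem A]
The singularities of $C_0$ are planar, so $C_0$ is the special fibre of a flat family of integral Gorenstein curves with smooth general fibre. The spaces $H^0(\omega^j)$ form vector bundles on the base, and locally $z_0$ extends to a section of the dual of the Hodge bundle. By Theorem \ref{cusp} and Remark \ref{open}, there is a smooth canonical curve $C$ and a point $z$ such that $C_z$ has property $N_p$. The pairs $(C,z)$ form an irreducible family, so the general pair has the same property.
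\end{proof}

\begin{corollary}\label{betti}
In the situation of Theorem A, the coordinate ring of $C_z$ has the Betti numbers
$$
\beta_{i,i+1}(C_z)=\frac{(g-1)(g-4-2i)}{i+1}\binom{g-3}{i-1}\qquad\text{for }1\leq i\leq p+1.
$$
\end{corollary}

\begin{proof}
The Hilbert series of $R^V$ is $(1+(g-3)y+gy^2)/(1-y)^2$. By property $N_p$, the number $(-1)^i\beta_{i,i+1}$ is the coefficient of $y^{i+1}$ in $(1-y)^{g-3}(1+(g-3)y+gy^2)$.
\end{proof}

This computation uses nothing but property $N_p$. Since Betti numbers are nonnegative, it also shows that $N_p$ requires $g\geq2p+6$.

\medskip

For the rest of this section, $C$ is a smooth curve of positive genus and $L$ has property $N_q$. Let $M_L$ be the kernel of the evaluation map $H\otimes\OO_C\to L$. For an effective divisor $D$ we put
$$
H_D=H^0(C,L(-D)),\qquad J_D=J_D(L)=\bigoplus_{j\geq1}H^0(C,L^j(-D)).
$$
By Theorem \ref{inner}, $L(-D)$ is very ample if $\deg D\leq q$, and hence basepoint free if $\deg D\leq q+1$. In particular, divisors of degree at most $q+1$ impose independent conditions on $H$. The next lemma rests on the filtration of $M_L$ by points used by Green and Lazarsfeld in \cite{GL}.

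\begin{lemma}\label{key}
Let $D$ be an effective divisor of degree $t\geq0$.
\begin{enumerate}[i\upshape{)}]
\item The bundle $\w^mM_L\otimes L(-D)$ is globally generated for $0\leq m\leq q+1-t$.
\item $K_{i,j}(J_D,H)=0$ for $j\geq2$ and $0\leq i\leq\min\{q,\,q+1-t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements together by induction on $q$.

i) The case $m=0$ was noted above. For $t=0$ the bundle is a quotient of $\w^{m+1}H\otimes\OO_C$. So let $m,t\geq1$, which forces $q\geq1$. Write $D=E+y$ and put
$$
L'=L(-y),\qquad H'=H_y,\qquad B=L(-D)=L'(-E).
$$
The bundle $L'$ has property $N_{q-1}$. The sequence $0\to M_{L'}\to M_L\to\OO_C(-y)\to0$ induces
$$
0\longrightarrow\w^mM_{L'}\otimes L'(-E)\longrightarrow\w^mM_L\otimes B\longrightarrow\w^{m-1}M_{L'}\otimes L'(-D)\longrightarrow0.
$$
Both outer terms are globally generated by induction. It is therefore enough to show that the sequence is exact on global sections, or equivalently that
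$$
\alpha:H^1(\w^mM_{L'}\otimes B)\longrightarrow H^1(\w^mM_L\otimes B)
$$
is injective. The sequence
$$
0\longrightarrow\w^mM_{L'}\otimes B\longrightarrow\w^mH'\otimes B\longrightarrow\w^{m-1}M_{L'}\otimes L'\otimes B\longrightarrow0
$$
shows that the kernel of $H^1(\w^mM_{L'}\otimes B)\to\w^mH'\otimes H^1(B)$ is $K_{m-1,2}(J_E(L'),H')$. This group vanishes by ii) for $L'$, because $m-1\leq q-t\leq q-1$. Hence $H^1(\w^mM_{L'}\otimes B)$ injects into $\w^mH\otimes H^1(B)$. This injection factors through $\alpha$, so $\alpha$ is injective.

ii) We use induction on $t$. For $t=0$ the claim is property $N_q$, since $K_{i,j}(J_0,H)=K_{i,j}(R,H)$ for $j\geq2$. Now let $D=E+y$. The bundle $L(-E)$ is basepoint free, so $J_E/J_D$ is the coordinate ring of the point $y$, shifted to begin in degree one. Its only nonzero Koszul groups are $K_{i,1}=\w^iH_y$. Thus $K_{i,j}(J_D,H)=K_{i,j}(J_E,H)=0$ for $j\geq3$, and we have an exact sequence
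$$
K_{i+1,1}(J_E,H)\longrightarrow\w^{i+1}H_y\longrightarrow K_{i,2}(J_D,H)\longrightarrow K_{i,2}(J_E,H)=0.
$$
The first term is $H^0(\w^{i+1}M_L\otimes L(-E))$, and the first map is evaluation at $y$. It is surjective by i).
\end{proof}

Now let $D$ have degree $t\leq q+1$, and let $\Lambda\cong\PP^{c-1}$ be a linear space in the span of $D$ which is disjoint from $C$. Then $H_D\subset V$, and we can form the ring $A=R^V/J_D$. Its graded pieces are
$$
A_0=\CC,\qquad A_1=V/H_D,\qquad A_j=H^0(L^j|_D)\quad\text{for }j\geq2.
$$

\begin{proposition}\label{compare}
For $j\geq2$ the natural map
$$
K_{i,j}(R^V,V)\longrightarrow K_{i,j}(A,V)\cong\bigoplus_{l\leq i}\w^{i-l}H_D\otimes K_{l,j}(A,A_1)
$$
is bijective for $i\leq q+1-c-t$ and surjective for $i=q+2-c-t$.
\end{proposition}

\begin{proof}
Lemmas \ref{key} and \ref{descent} give $K_{i,j}(J_D,V)=0$ for $j\geq2$ and $i\leq q+1-c-t$. The assertion follows from the exact sequence
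$$
K_{i,j}(J_D,V)\longrightarrow K_{i,j}(R^V,V)\longrightarrow K_{i,j}(A,V)\longrightarrow K_{i-1,j+1}(J_D,V).
$$
The direct sum decomposition holds because $H_D$ annihilates $A$.
\end{proof}

\begin{proof}[Proof of Theorem B]
i) Let $D$ be a divisor of degree $t$ whose span contains $z$. We have $2\leq t\leq q+1$. A general $\ell\in V$ vanishes nowhere on $D$, and we use it to trivialize $L|_D$. Then $z$ becomes a linear form on the algebra $\OO_D$ with $z(1)=0$, and $A_1=\ker z$.

The symmetric bilinear form $(f_1,f_2)\mapsto z(f_1f_2)$ on $\OO_D$ is nondegenerate. Indeed, its radical is an ideal on which $z$ vanishes. If this ideal were nonzero, then $z$ would lie in the span of a proper subdivisor of $D$. The element $1$ is isotropic and $A_1=1^\perp$, so the induced form on the $(t-2)$-dimensional space $U=A_1/\CC\ell$ is nondegenerate as well.

Now $\ell$ is a nonzerodivisor on $A$, and $A/\ell A=\CC\oplus U\oplus\CC$ with multiplication given by this form. Hence $K_{l,j}(A,A_1)=0$ for $j\geq3$, and $K_{l,2}(A,A_1)$ is the cokernel of the contraction
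$$
\w^{l+1}U\otimes U\longrightarrow\w^lU.
$$
This cokernel is one-dimensional for $l=t-2$ and zero otherwise. We apply Proposition \ref{compare} with $c=1$. Since $t-3\leq q-t$, it shows that $C_z$ has property $N_{t-3}$ and that $K_{t-2,2}(R^V,V)\neq0$.

ii) Let $D$ consist of $t=p+2c+1\leq q+1$ distinct points. Its span is a $\PP^{t-1}$ which meets $C$ in finitely many points. A general $\Lambda\cong\PP^{c-1}$ in this span is disjoint from $C$, and it projects $D$ to
$$
t=2(p+c)+1-p
$$
points in linearly general position in $\PP^{p+c}$. By Theorem \ref{points}, the ring $A$ is the coordinate ring of these points and $K_{l,j}(A,A_1)=0$ for $l\leq p$ and $j\geq2$. Our assumption on $q$ says that $p\leq q+1-c-t$. So $C_\Lambda$ has property $N_p$ by Proposition \ref{compare}. By Remark \ref{open}, the same holds for a general center in $\PP^r$.
\end{proof}

\begin{remark}
An elliptic normal curve of degree $2p+4$ has property $N_{2p+1}$. Its $(p+2)$-secant planes fill the ambient $\PP^{2p+3}$, so every point has rank at most $p+2$. Part i) therefore gives the index of the projection from every point outside the curve, and none of these projections has property $N_p$. So for $c=1$ the bound $2p+3$ in part ii) cannot be lowered to $2p+1$.
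\end{remark}

\section{An Example with Extra Syzygies}\label{sec4}

We return to the pair $(C_0,z_0)$ of Notation \ref{special}, now in the largest genus not covered by Theorem \ref{cusp}. Throughout this section
$$
g=3p+6\qquad\text{with }p\geq1.
$$
The Hilbert function does not obstruct property $N_p$ in this genus. Nevertheless the property fails.

\begin{proposition}\label{extra}
The projection of $C_0$ from $z_0$ has index exactly $p-1$.
\end{proposition}

\begin{proof}
Property $N_{p-1}$ holds by Theorem \ref{cusp}. The curve $C_0$ has property $N_{p+2}$ by Theorem \ref{AFPRW}. In view of Lemma \ref{criterion} it is enough to show that $\Psi_{p+1}$ is not surjective. Since $T$ is arithmetically Cohen--Macaulay, every class in $K_{p+2,1}(R,H)$ is the restriction of a cycle $\gamma$ of $T$. By \eqref{chord}, we have to find a nonzero linear form on $\w^{p+1}P'$ which kills $(\partial\gamma)(a,b)$ for all such $\gamma$.

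Put $k=p+3$, so that $g=3k-3$. We regard $\gamma$ as a polynomial $\gamma(x_1,\dots,x_{k-1};x_k)$ of degree at most $g$ in each variable, alternating in the first $k-1$ of them. Up to a nonzero constant, $\partial\gamma$ is its symmetrization in $x_{k-1}$ and $x_k$.

A quadric containing $T$ corresponds to a symmetric polynomial $Q(x,y)$ such that $Q$ and $\partial_x\partial_yQ$ vanish on the diagonal. Such a polynomial is divisible by $(x-y)^4$. In particular $\gamma$ vanishes for $x_{k-1}=x_k$, and so
$$
\gamma=\Delta(x_1,\dots,x_k)\,F(x_1,\dots,x_{k-1};x_k).
$$
Here $F$ is symmetric in the first $k-1$ variables and has degree at most $2k-2$ in each variable. Write
$$
F_i=F(x_1,\dots,\widehat{x_i},\dots,x_k;x_i).
$$
Up to a nonzero constant, $\Delta\cdot(F_i-F_j)$ is $\partial\gamma$ with $x_i,x_j$ as the two symmetric variables. Hence $F_i-F_j$ is divisible by $(x_i-x_j)^3$. It changes sign when $x_i$ and $x_j$ are interchanged.

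Let $\CT$ denote the constant term of the Laurent expansion in the region $0<|x_1|<\dots<|x_k|$. The function $(F_i-F_{i+1})/\Delta^2$ has no pole along $x_i=x_{i+1}$. Its constant term is therefore its mean value on a torus with $|x_i|=|x_{i+1}|$, and this is zero by antisymmetry. Summing over $i$ gives
$$
\CT\,\frac{F_1-F_k}{\Delta^2}=0.
$$
This quotient is holomorphic at $x_1=0$. By the degree bound on $F$ it is also holomorphic at $x_k=\infty$. So its constant term is unchanged if we substitute these two values.

Write the quotient as $\Delta\cdot(F_1-F_k)/\Delta^3$. The substitution replaces numerator and denominator by their coefficients of $x_1^0x_k^g$. Up to nonzero constants, these are $(\partial\gamma)(a,b)$ and
$$
\Theta=\big(x_2\cdots x_{k-1}\,\Delta(x_2,\dots,x_{k-1})\big)^3.
$$
Thus the linear form $G\mapsto\CT(G/\Theta)$ on $\w^{p+1}P'$ kills $(\partial\gamma)(a,b)$. The polynomial $\Theta$ is alternating, is divisible by each variable, and has degree $g-3$ in each of them. So it lies in $\w^{p+1}P'$, and the linear form takes the value $1$ on it.
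\end{proof}

In Theorem B the first nonlinear syzygy comes from a finite subscheme whose span contains the center. No such subscheme accounts for Proposition \ref{extra}.

\begin{proposition}
If $z_0$ lies in the span of a subscheme $Y\subset C_0$ of length $t$, then $2t\geq g$.
\end{proposition}

\begin{proof}
The normalization $\PP^1\to C_0$ is bijective. It pulls the linear form $f$ back to $fh'-f'h$, and the cusps lie under the zeros of $h$. Let $Y_\tau$ be the part of $Y$ supported under $\tau\in\PP^1$, and let $t_\tau$ be its length.

Suppose that $f$ vanishes to order $2t_\tau>0$ at $\tau$. Then $fh'-f'h$ vanishes there to order at least $2t_\tau-1$, and to order at least $2t_\tau$ if $h(\tau)=0$. In both cases $f$ lies in the $t_\tau$-th power of the maximal ideal of $C_0$, and so it vanishes on $Y_\tau$.

Hence $z_0=\sum_\tau z_\tau$, where $z_\tau$ lies in the span of $Y_\tau$ and depends only on the first $2t_\tau$ Taylor coefficients at $\tau$. Assume that $2t+2\leq g+1$. Every divisor of degree at most $g+1$ on $\PP^1$ imposes independent conditions on $P_g$. Comparing the parts supported at $\tau=0$, we find that the summand belonging to this point equals $b(h)\,a$. This is impossible, since every summand kills $h$ while $a(h)b(h)\neq0$.
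\end{proof}

\begin{remark}
For the singular curve $C_0$, the rank of $z_0$ minus three is thus at least $\frac{3p}{2}$, whereas the index of the projection is $p-1$. Any improvement of the bound in Theorem A needs a different specialization. We do not know whether a general projection of a general canonical curve has property $N_p$ for all $g\geq2p+6$.
\end{remark}

\end{document}
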